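\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cl}{cl}

\title{The classification of CIS circulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is CIS if every maximal clique meets every maximal stable set. Boros, Gurvich and Milani\v c determined the CIS graphs among the $2$-paired circulants. We determine all CIS circulants. Those of order $n$ are in explicit bijection with the bipartite tournaments on the prime-power divisors of $n$ whose directed $4$-cycles are $2$-coloured subject to three local rules. We deduce a criterion for a $k$-paired circulant to be CIS, for every $k$, and a polynomial-time recognition algorithm for CIS circulants. We also show that the two descriptions of CIS circulants proposed by Boros, Gurvich and Milani\v c are false.
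\end{abstract}

\section{Introduction}

For $D=-D\subseteq\Z_n\setminus\{0\}$, the \emph{circulant} $C_n(D)$ is the graph on $\Z_n$ in which $x,y$ are adjacent when $x-y\in D$. A graph is \emph{CIS} if every inclusion-maximal clique meets every inclusion-maximal stable set.

\subsection{Previous results}

Boros, Gurvich and Milani\v c \cite{BGM} proved that a circulant of order $n$ is CIS if and only if all maximal cliques have the same size $\omega$, all maximal stable sets have the same size $\alpha$, and $\alpha\omega=n$. Dobson, Hujdurovi\'c, Milani\v c and Verret \cite{DHMV} extended this criterion to vertex-transitive graphs, and classified the vertex-transitive CIS graphs of clique number at most $3$ or valency at most $7$.

The criterion does not say which sets $D$ occur. To address this, \cite{BGM} introduced the \emph{$k$-paired} circulants $C(n;a_1,b_1;\dots;a_k,b_k)$, where $a_ib_i\mid n$ and
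\[
D=\bigcup_{i=1}^k\{d\in\Z_n: a_i\mid d,\ a_ib_i\nmid d\}.
\]
A circulant is \emph{paired} if it is $k$-paired for some $k$. The main structural theorem of \cite{BGM} states that a connected $2$-paired circulant with connected complement is CIS if and only if $\gcd(a_1b_1,a_2b_2)=1$. That paper asks:
\begin{enumerate}
\item Is every CIS circulant obtained from $2$-paired CIS circulants by complements and lexicographic products?
\item Is every CIS circulant, or its complement, paired?
\item Which $k$-paired circulants are CIS when $k\ge3$?
\item How hard is it to decide whether a circulant is CIS?
\end{enumerate}
To our knowledge these questions have remained open. Recognition is coNP-complete for general CIS graphs \cite{TYZ} and for well-covered circulants \cite{BH}. Gurvich and Naumova \cite{GN}, using \cite{LT}, recently reduced the description of multicoloured CIS circulants to that of ordinary CIS circulants.

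\subsection{New results}

We classify all CIS circulants and answer the four questions.

Let $Q=R\sqcup B$ be a finite set of \emph{red} and \emph{blue} elements; either class may be empty. Orient every pair of elements of different colours, and put $N(v)=\{u:u\to v\}$. A \emph{square} is the vertex set of a directed $4$-cycle. For a positive integer $m$, let $Q_m$ be the set of all prime powers $p^j>1$ dividing $m$. For example, $Q_{36}=\{2,4,3,9\}$.

\begin{definition}
A \emph{scheme} on $Q$ consists of such a partition and orientation, together with a red/blue colouring of the squares, satisfying the following rules.
\begin{itemize}
\item[(S1)] Two squares with three common vertices have the same colour.
\item[(S2)] Suppose that $u_1,u_2,u_3$ have one colour, $v_1,v_2,v_3$ have the other, and $u_i\to v_j$ exactly when $i=j$. Then at most one of the three squares $\{u_i,v_i,u_j,v_j\}$ has the colour of the $u_i$.
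\end{itemize}
A scheme on $Q_n$ is \emph{arithmetic} if it also satisfies the following rule.
\begin{itemize}
\item[(S3)] Let $u,v\in Q_n$ be distinct, with $u\mid v$. If they have the same colour, then $N(u)\subseteq N(v)$. Otherwise $u\to v$, and every square containing both has the colour of $u$.
\end{itemize}
A \emph{cell} is a singleton, the two red vertices of a red square, or the two blue vertices of a blue square. A cell has the colour of its elements. For a cell $e$ put $I(e)=\bigcap_{v\in e}N(v)$.
\end{definition}

\begin{theorem}[Classification]\label{main}
For every $n\ge1$, the map
\begin{equation}\label{formula}
\Sigma\longmapsto D(\Sigma)=\bigcup_{e\text{ a red cell}}
\bigl\{d\in\Z_n:\ \lcm I(e)\mid d,\ \ q\nmid d\text{ for all }q\in e\bigr\}
\end{equation}
is a bijection from the arithmetic schemes on $Q_n$ onto the sets $D$ for which $C_n(D)$ is CIS. (Here $\lcm\emptyset=1$.) The clique and stability numbers are $\omega=\prod_{p^j\in R}p$ and $\alpha=\prod_{p^j\in B}p$.
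\end{theorem}

For example, $R=\{4,9\}$ and $B=\{2,3\}$, with the blue square $2\to4\to3\to9\to2$, give the graph $C(36;2,2;3,3)$ of \cite{BGM}. Different schemes give non-isomorphic graphs (Corollary~\ref{iso}).

\begin{theorem}[All paired circulants]\label{paired}
Let $G=C(n;a_1,b_1;\dots;a_k,b_k)$. Put
\[
R_i=Q_{a_ib_i}\setminus Q_{a_i},\qquad R=\bigcup_iR_i,\qquad
N_r=\Bigl(\bigcap_{i:\,r\in R_i}Q_{a_i}\Bigr)\setminus R\quad(r\in R).
\]
Call $Z\subseteq Q_n$ \emph{closed} if, for every $i$, $Q_{a_i}\subseteq Z$ implies $Q_{a_ib_i}\subseteq Z$. Let $\cl(Z)$ be the least closed set containing $Z$. Then $G$ is CIS if and only if
\begin{itemize}
\item[\rm(P1)] $r\in\cl(N_r)$ for every $r\in R$, and
\item[\rm(P2)] among any three of the sets $N_r$, one is contained in the union of the other two.
\end{itemize}
\end{theorem}

For instance, suppose that the $b_i>1$ are coprime to each other and to all the $a_j$. Then $G$ is CIS exactly when, among any three of the $a_i$, one divides the least common multiple of the other two.

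\begin{theorem}[Recognition]\label{algorithm}
Given $n$ in binary and $D$ as a list, one can decide whether $C_n(D)$ is CIS in deterministic time polynomial in $|D|+\log n$.
\end{theorem}

\begin{theorem}[Counterexamples]\label{counter}
\begin{itemize}
\item[\rm(a)] The graph $C(144;2,2;8,2;3,3)$ is CIS, but cannot be obtained from $2$-paired circulants by complements and lexicographic products.
\item[\rm(b)] Infinitely many CIS circulants, including one of order $1260$, cannot be obtained by these operations from any paired circulants. In particular, neither they nor their complements are paired.
\end{itemize}
\end{theorem}

The proof of Theorem~\ref{main} has two parts. Sections~\ref{sec:schemes} and~\ref{sec:product} show that schemes classify the CIS graphs in a class of ``monotone'' graphs on product sets. Section~\ref{sec:cyclic} shows that every CIS circulant belongs to this class.

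The second part uses a fact about factorizations of cyclic groups from Prajapati's recent preprint on the Coven--Meyerowitz conjecture \cite{Pra}. We include its proof (Lemma~\ref{factor}), so Theorems~\ref{main}--\ref{algorithm} are self-contained. For Theorem~\ref{counter} and Corollary~\ref{iso} we also quote a published isomorphism theorem.

Throughout, edges are called \emph{red} and non-edges \emph{blue}. A \emph{red clique} is a clique, and a \emph{blue clique} is a stable set. The CIS property and the definition of a scheme are both symmetric in the two colours.

\section{The colouring defined by a scheme}\label{sec:schemes}

Let $u,v$ have the same colour. The squares containing both are the sets $\{u,v,s,t\}$ with $s\in N(u)\setminus N(v)$ and $t\in N(v)\setminus N(u)$. Changing $s$ and $t$ one at a time, we see from (S1) alone that these squares all have the same colour. Hence
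\begin{equation}\label{cellsquare}
\text{every square containing a two-element cell has the colour of that cell.}
\end{equation}
Fix a scheme $\Sigma$ on $Q$. Two sets are \emph{incomparable} if neither contains the other.

\begin{lemma}\label{exchange}
Let $e,f$ be intersecting cells with $I(e)$ and $I(f)$ incomparable. Then $e=\{u,v\}$ and $f=\{u,w\}$ for distinct $u,v,w$, and $h=\{v,w\}$ is a cell with $I(h)=I(e)\cap I(f)$.
\end{lemma}

\begin{proof}
Neither of $e,f$ contains the other, so they have the stated form. Choose $s\in I(e)\setminus I(f)$ and $t\in I(f)\setminus I(e)$.

Suppose that some $z\in N(v)\cap N(w)$ is not in $N(u)$. The only arcs from $\{u,v,w\}$ to $\{z,t,s\}$ are then $u\to z$, $v\to t$ and $w\to s$. By \eqref{cellsquare}, the squares $\{u,z,v,t\}$ and $\{u,z,w,s\}$ both have the colour of $u$, contrary to (S2). Thus $N(v)\cap N(w)=I(e)\cap I(f)$.

Since $e$ lies in a square, there is $s'\in N(v)\setminus N(u)$. By the previous paragraph, $s'\notin N(w)$. So $\{u,v,s',t\}$ and $\{w,v,s',t\}$ are both squares. The first has the colour of $u$ by \eqref{cellsquare}, and hence so does the second by (S1). Therefore $h$ is a cell.
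\end{proof}

A cell $e$ \emph{dominates} a set $W\subseteq Q$ if $e\subseteq W$ and $I(e)\cap W=\emptyset$. The second condition says that every element of $W$ of the other colour receives an arc from $e$.

\begin{lemma}\label{dichotomy}
Every nonempty $W\subseteq Q$ is dominated by a cell, and all cells dominating $W$ have the same colour.
\end{lemma}

\begin{proof}
Suppose that a red cell $e$ and a blue cell $f$ dominate $W$. Every element of $e\cup f$ has an in-neighbour in $e\cup f$. This set therefore contains a directed cycle, so it is a square. By \eqref{cellsquare} the square is both red and blue, which is impossible.

Now let $W$ be a minimal nonempty set that no cell dominates. Clearly $|W|\ge2$. For each $v\in W$ choose a cell $e_v$ dominating $W\setminus\{v\}$. It does not dominate $W$, so $I(e_v)\cap W=\{v\}$. If $e_v$ and $e_w$ met for some $v\ne w$, Lemma~\ref{exchange} would give a cell dominating $W$.

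Thus the $|W|$ cells $e_v\subseteq W$ are pairwise disjoint, so they are the singletons of $W$. It follows that every element of $W$ has exactly one in-neighbour in $W$. Also, $v\mapsto e_v$ is a colour-reversing bijection, so $W$ has the same number $k$ of elements of each colour. Counting arcs gives $k^2=2k$. Hence $|W|=4$ and $W$ is a square. But a square is dominated by the cell that it defines.
\end{proof}

Define $\chi_\Sigma(W)$ to be the colour of the cells dominating $W$. The scheme is recovered from $\chi=\chi_\Sigma$ by the following rules:
\begin{equation}\label{read}
\begin{gathered}
v\text{ has colour }\chi(\{v\});\qquad\text{a square }K\text{ has colour }\chi(K);\\
\text{for $u,v$ of different colours, }\ u\to v\iff\chi(\{u,v\})=\chi(\{u\}).
\end{gathered}
\end{equation}

\begin{lemma}\label{arith}
A scheme $\Sigma$ on $Q_n$ is arithmetic if and only if $\chi=\chi_\Sigma$ satisfies
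\begin{equation}\label{up}
\chi(W\cup\{v\})=\chi(W)\quad\text{whenever }u\in W\subseteq Q_n,\ v\in Q_n\text{ and }u\mid v.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{up}, and let $u\mid v$ with $u\ne v$. Suppose first that $u,v$ have the same colour. If $w\in N(u)\setminus N(v)$, then $\{w\}$ dominates $\{u,w\}$ and $\{v\}$ dominates $\{u,v,w\}$, contrary to \eqref{up}. Suppose next that their colours differ. Taking $W=\{u\}$ gives $u\to v$. A square $u\to v\to s\to t\to u$ has colour $\chi(\{u,s,t\})$. This is the colour of $s$, which is that of $u$. So (S3) holds.

Conversely, assume (S3). Let $u\in W$, $v\notin W$ and $u\mid v$, and let $e$ dominate $W\cup\{v\}$. We find a cell of the same colour dominating $W$. If $v\notin e$, take $e$ itself. So let $v\in e$.

Suppose that $u,v$ have different colours. Then $u\in N(v)\setminus I(e)$, so $e=\{v,w\}$ with $w\to u$. Choose $s\in N(w)\setminus N(v)$. By \eqref{cellsquare} the square $u\to v\to s\to w\to u$ has the colour of $v$, contrary to (S3).

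Thus $u,v$ have the same colour and $N(u)\subseteq N(v)$. If $N(u)\subseteq I(e)$, take the cell $\{u\}$. Otherwise $e=\{v,w\}$, and we can choose $s\in N(u)\setminus N(w)$ and $t\in N(w)\setminus N(v)$. The squares $\{v,w,s,t\}$ and $\{u,w,s,t\}$ both have the colour of $e$, by \eqref{cellsquare} and (S1). So $\{u,w\}$ is a cell. It dominates $W$ because $I(\{u,w\})\subseteq I(e)$.
\end{proof}

\section{Monotone CIS graphs on product sets}\label{sec:product}

Let $X=\prod_{q\in Q}\Z_{m_q}$, where the $m_q\ge2$ are arbitrary. For $Q'\subseteq Q$ write $X_{Q'}=\prod_{q\in Q'}\Z_{m_q}$. The \emph{difference set} of $x,y\in X$ is $\delta(x,y)=\{q:x_q\ne y_q\}$. A red/blue colouring $\chi$ of the nonempty subsets of $Q$ defines a graph $\Gamma(\chi)$ on $X$, in which the pair $x\ne y$ has colour $\chi(\delta(x,y))$.

Give each $v\in Q$ the colour $\chi(\{v\})$, so that $Q=R\sqcup B$. Call $\chi$ \emph{monotone} if
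\[
\chi(W\setminus\{v\})=\chi(W)\quad\text{whenever }v\in W\text{ and }\chi(\{v\})\ne\chi(W).
\]
Equivalently, adding an element of colour $\chi(W)$ to $W$ never changes the colour of $W$.

\begin{theorem}\label{product}
A colouring $\chi$ is monotone with $\Gamma(\chi)$ CIS if and only if $\chi=\chi_\Sigma$ for a scheme $\Sigma$ on $Q$.
\end{theorem}

Let $\chi$ be monotone. Nonempty subsets of $B$ are then blue, so a red clique projects injectively to $X_R$. Call the clique \emph{total} if it projects onto $X_R$, that is, if it is the graph of a function $X_R\to X_B$. Total blue cliques are defined symmetrically. Total cliques are maximal.

\begin{lemma}\label{total}
Let $\chi$ be monotone. Then $\Gamma(\chi)$ is CIS if and only if every red or blue clique lies in a total clique of the same colour. In that case, the restriction of $\chi$ to the subsets of any $Q'\subseteq Q$ defines a CIS graph on $X_{Q'}$.
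\end{lemma}

\begin{proof}
Each set $\{x\}\times X_B$ is a total blue clique. If $\Gamma(\chi)$ is CIS, a maximal red clique meets all these sets, so it is total. The same holds with the colours exchanged.

Conversely, let $C$ and $S$ be total red and blue cliques. The differences $c-s$ with $c\in C$ and $s\in S$ are distinct, since $c-s=c'-s'$ implies $\delta(c,c')=\delta(s,s')$. There are $|X_R||X_B|=|X|$ of them, so one is zero.

For the last assertion, take a red clique in $X_{Q'}$, pad it with zeros, and extend it to a total red clique in $X$. Keep the points that vanish on $R\setminus Q'$, and project them to $X_{Q'}$. The projection removes only blue elements from difference sets. By monotonicity, the result is a total red clique containing the given one. Blue cliques are treated in the same way.
\end{proof}

\subsection{Every scheme gives a CIS graph}

Let $\chi=\chi_\Sigma$. A cell dominating $W$ still dominates after an element of the other colour is deleted, so $\chi$ is monotone. By Lemma~\ref{total} and symmetry, it suffices to enlarge any red clique $C$ that is not total. Let $x\in X_R$ lie outside the projection of $C$. We construct $y\in X_B$ such that $C\cup\{(x,y)\}$ is a red clique.

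For a blue cell $e$ put
\[
C_e=\{c\in C: c_r=x_r\text{ for all }r\in I(e)\}.
\]
Two points of $C_e$ cannot differ at every coordinate in $e$, since $e$ would then dominate their difference set. It follows that
\begin{equation}\label{constant}
\text{some coordinate $v\in e$ is constant on $C_e$.}
\end{equation}
This is clear if $|e|=1$. Suppose that $e=\{v,w\}$ and that two points of $C_e$ differ at $w$. They agree at $v$. Every point of $C_e$ differs at $w$ from one of them, and so shares their value at $v$.

We assign the coordinates of $y$ one at a time. Say that $e$ is \emph{satisfied by} $v\in e$ if $y_v$ has been assigned and $y_v=c_v$ for all $c\in C_e$. Since $I(f)\subseteq I(e)$ implies $C_e\subseteq C_f$, we have:
\begin{equation}\label{inherit}
\text{if $f$ is satisfied by $v$, $v\in e$ and $I(f)\subseteq I(e)$, then $e$ is satisfied by $v$.}
\end{equation}

Process the blue cells $e$ with $C_e\ne\emptyset$ in order of nondecreasing $|I(e)|$. If $e$ is already satisfied, do nothing. Otherwise choose $v\in e$ as in \eqref{constant}, and let $y_v$ be its constant value on $C_e$.

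We claim that no coordinate is assigned twice. Suppose that this first happens to $y_v$ at the turn of $e$, and that $y_v$ was assigned earlier at the turn of $f$. Since $e$ is not satisfied, \eqref{inherit} gives $I(f)\not\subseteq I(e)$. As $|I(f)|\le|I(e)|$, the two sets are incomparable.

By Lemma~\ref{exchange}, we have $e=\{v,v'\}$ and $f=\{v,v''\}$, and $h=\{v',v''\}$ is a cell with $I(h)$ strictly contained in both $I(e)$ and $I(f)$. Also $C_h\supseteq C_e\ne\emptyset$. So $h$ was processed, and hence satisfied, before the turn of $f$. By \eqref{inherit}, one of $e,f$ was then satisfied before its own turn. This contradiction proves the claim.

Assign the remaining coordinates of $y$ arbitrarily. Let $c\in C$ and $W=\delta(c,(x,y))$, which is nonempty. If a blue cell $e$ dominated $W$, then $c\in C_e$ and $c_v\ne y_v$ for all $v\in e$. This is impossible because $e$ is satisfied. Hence $W$ is red by Lemma~\ref{dichotomy}, as required.

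\subsection{Every monotone CIS colouring comes from a scheme}

Let $\chi$ be monotone with $\Gamma(\chi)$ CIS. Define the colours of elements, the orientation and the colours of squares by \eqref{read}. Define cells and domination as before. We must prove (S1) and (S2), and show that a set dominated by a cell has the colour of that cell.

Each statement below also holds with the colours exchanged. By Lemma~\ref{total}, we may restrict to any subset of $Q$. We identify a subset of $Q$ with its $0/1$ vector in $X$. The difference set of two such points is then their symmetric difference.

\medskip\noindent
\textbf{Step 1.} \emph{In a total blue clique, each coordinate $r\in R$ is a function of the coordinates in $N(r)$.}

The clique is the graph of a function $g:X_B\to X_R$. Suppose that changing a single coordinate $b$ of the argument changes $g_r$. We obtain a blue difference set that contains $r$ and whose only blue element is $b$. Deleting its other red elements shows that $\{b,r\}$ is blue. Thus $b\in N(r)$.

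\medskip\noindent
\textbf{Step 2.} \emph{A set $W$ dominated by a red singleton $\{r\}$ is red.}

Otherwise the points $\emptyset$ and $W$ lie in a total blue clique. They agree on $N(r)$ and differ at $r$, contrary to Step 1.

\medskip\noindent
\textbf{Step 3.} \emph{Rule {\rm(S1)} holds.}

Suppose not. By symmetry, we may assume that the common vertices form a path $r\to c\to r'$ with $r,r'$ red. Let $\{r,c,r',b\}$ be the red square and $\{r,c,r',b'\}$ the blue one. Restrict $Q$ to these five elements, so that $N(r)=\{b,b'\}$ and $N(r')=\{c\}$. The set $Q$ is blue by monotonicity. Together with Step 2, this shows that
\[
\emptyset,\qquad\{b,r\},\qquad\{b',c,r'\}
\]
form a blue clique. In a total extension, consider the point with blue part $\{b,c\}$. It agrees with the second point on $N(r)$ and with the third on $N(r')$. By Step 1 it equals $\{b,c,r,r'\}$. Its difference set with $\emptyset$ is then the red square, a contradiction.

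\medskip\noindent
\textbf{Step 4.} \emph{A set $W$ dominated by a red cell $e=\{r,r'\}$ is red.}

Otherwise the points $\emptyset$ and $W$ lie in a total blue clique, which is the graph of some $g$. Both points vanish on $I(e)$. Fix the coordinates in $I(e)$ to be zero. Then $g_r$ and $g_{r'}$ are nonconstant functions of the disjoint sets of coordinates $N(r)\setminus N(r')$ and $N(r')\setminus N(r)$, respectively.

A nonconstant function on a product takes different values at some two arguments that differ in a single coordinate. So there are $b\in N(r)\setminus N(r')$ and $b'\in N(r')\setminus N(r)$, and two arguments differing exactly at $b$ and $b'$, between which both $g_r$ and $g_{r'}$ change. By monotonicity, the square $\{r,r',b,b'\}$ is blue. This contradicts \eqref{cellsquare}, which holds by Step 3.

\medskip\noindent
\textbf{Step 5.} \emph{Rule {\rm(S2)} holds.}

Suppose not. By symmetry and restriction, we may assume that $R=\{r_1,r_2,r_3\}$ and $B=\{b_1,b_2,b_3\}$, with
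\[
N(b_i)=\{r_i\},\qquad N(r_i)=B\setminus\{b_i\},
\]
and that $K_{12}$ and $K_{23}$ are red, where $K_{ij}=\{r_i,b_i,r_j,b_j\}$. By Step 2, a set that contains some $b_i$ but not $r_i$ is blue.

\emph{Case 1: $K_{13}$ is blue.} Consider the points
\[
P_1=\{b_1\},\quad P_2=\{b_1,b_2,r_1\},\quad P_3=\{b_3,r_2\},\quad P_4=\{b_2,b_3,r_2,r_3\}.
\]
The set $\delta(P_2,P_4)=K_{13}\cup\{r_2\}$ is dominated by the cell $\{b_1,b_3\}$, so it is blue by Step 4. Each of the other five difference sets contains some $b_i$ but not $r_i$. Thus the four points form a blue clique.

In a total extension, let $z$ be the point with blue part $\{b_2\}$. Comparing $z$ with $P_2$ and $P_4$, Step 1 gives $z_{r_1}=z_{r_3}=1$. If $z_{r_2}\ne0$, then $\delta(z,P_1)=K_{12}\cup\{r_3\}$. If $z_{r_2}=0$, then $\delta(z,P_3)=K_{23}\cup\{r_1\}$. Both sets are red by monotonicity, a contradiction.

\emph{Case 2: $K_{13}$ is red.} The three points $\{r_i,b_i\}$ form a red clique. By Step 1, a total extension contains both $\emptyset$ and $Q$. So $Q$ is red.

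On the other hand, the four points\footnote{This is the ``guess your neighbour's input'' configuration from quantum information theory; see \cite{AAAB}.}
\[
\emptyset,\quad\{b_1,b_2,r_2,r_3\},\quad\{b_2,b_3,r_3,r_1\},\quad\{b_3,b_1,r_1,r_2\}
\]
are closed under symmetric difference, and each nonempty one contains some $b_i$ but not $r_i$. So they form a blue clique. By Step 1, the point with blue part $B$ in a total extension is $Q$. So $Q$ is blue, a contradiction.

\medskip
Steps 3 and 5 show that \eqref{read} defines a scheme $\Sigma$. Steps 2 and 4 show that $\chi=\chi_\Sigma$. This completes the proof of Theorem~\ref{product}.\qed

\section{CIS circulants are monotone}\label{sec:cyclic}

\subsection{Factorizations of cyclic groups}

Write $C\oplus S=\Z_n$ if every element of $\Z_n$ is uniquely of the form $c+s$ with $c\in C$ and $s\in S$. Fix a prime $p\mid n$, and let $P$ be the Sylow $p$-subgroup of $\Z_n$. Fix a generator $g$ of $P$ with $g\equiv1\pmod p$. For $C\subseteq\Z_n$ and $0\le j<p$, put $C_j=\{c\in C:c\equiv j\pmod p\}$. Call $C$ \emph{balanced} if the sets $C_j$ all have the same size.

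The next lemma is known. Parts (a) and (b) are classical \cite{Sands,CM}. Part (c) and its proof are due to Prajapati \cite[Sections 3 and 4]{Pra}.

\begin{lemma}\label{factor}
Let $C\oplus S=\Z_n$.
\begin{itemize}
\item[\rm(a)] $tC\oplus S=\Z_n$ for every unit $t$ of $\Z_n$.
\item[\rm(b)] Exactly one of $C,S$ is balanced.
\item[\rm(c)] If $S$ is balanced, then each $C_j+S$ is invariant under translation by $P$.
\end{itemize}
\end{lemma}

\begin{proof}
For a character $\psi$, write $\psi(C)=\sum_{c\in C}\psi(c)$. By Fourier inversion, $C\oplus S=\Z_n$ holds if and only if $|C||S|=n$ and $\psi(C)\psi(S)=0$ for every nontrivial $\psi$. Since $\psi(tC)$ is a Galois conjugate of $\psi(C)$, part (a) follows.

For each power $p^i>1$ dividing $n$, the cyclotomic polynomial $\Phi_{p^i}(z)$ divides $\sum_{c\in C}z^c$ or $\sum_{s\in S}z^s$. As $\Phi_{p^i}(1)=p$ and $|C||S|=n$, none of these polynomials divides both. Divisibility by $\Phi_p$ is equivalent to being balanced. This proves (b).

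For (c), write $\Z_n=P\oplus M$ with $M$ a subgroup of order prime to $p$, and let $H=p\Z_n=pP\oplus M$. The sets $U_j=C_j-jg$ and $V_k=S_k-kg$ lie in $H$. The convolution $h_{jk}=\one_{U_j}*\one_{V_k}$ takes only the values $0$ and $1$.

Let $\psi$ be a character of $H$. Extend it to $\Z_n$ in such a way that $\zeta=\psi(g)\ne1$. Then
\[
\Bigl(\sum_{j=0}^{p-1}\zeta^j\psi(U_j)\Bigr)\Bigl(\sum_{k=0}^{p-1}\zeta^k\psi(V_k)\Bigr)=0.
\]
Let $p^s$ be the order of $\psi|_{pP}$. Then $\zeta$ has order $p^{s+1}$, and the values of $\psi$ on $H$ lie in the field $F$ generated by the $(p^s|M|)$th roots of unity. There are two cases.
\begin{itemize}
\item If $s\ge1$, then $\zeta$ has degree $p$ over $F$. So all $\psi(U_j)$ vanish, or all $\psi(V_k)$ vanish.
\item If $s=0$, then $\zeta$ has minimal polynomial $1+z+\dots+z^{p-1}$ over $F$. So all $\psi(U_j)$ are equal, or all $\psi(V_k)$ are equal.
\end{itemize}
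By Fourier inversion, each $h_{jk}$ is $pP$-invariant, and
\begin{equation}\label{rectangle}
h_{jk}+h_{j'k'}=h_{jk'}+h_{j'k}\qquad\text{for all }j,j',k,k'.
\end{equation}

Let $\bar h_{jk}$ be the restriction of $h_{jk}$ to $M$, and let $z\in M$. The set $C_j+S_k$ contains exactly $|pP|\,\bar h_{jk}(z)$ elements of $z+P$. Hence the $p\times p$ zero--one matrix $(\bar h_{jk}(z))$ has exactly $p$ ones. By \eqref{rectangle}, if one of its rows is nonconstant, then all its rows are equal. So the ones form either one full row or one full column. Let $Y\subseteq M$ be the set of $z$ for which they form a row, where rows are indexed by $j$.

By commutativity, $h_{j0}*h_{0k}=h_{00}*h_{jk}$. Restricting to $M$ and dividing by $|pP|$ gives the same identity for the functions $\bar h_{jk}$ on $M$. Summing over $j$ and $k$ gives
\[
\Bigl(\sum_j\bar h_{j0}\Bigr)*\Bigl(\sum_k\bar h_{0k}\Bigr)=p\,\bar h_{00}*\one_M.
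\]
Modulo $p$, this says $\one_Y*(\one_M-\one_Y)\equiv0$, that is, $\one_Y*\one_Y\equiv|Y|\one_M$. The $p$-fold convolution power of $\one_Y$ is therefore constant modulo $p$. By the Frobenius identity it is also congruent to $\one_{pY}$, since multiplication by $p$ permutes $M$. Hence $Y=\emptyset$ or $Y=M$.

If $Y=\emptyset$, then $h_{j0}$ does not depend on $j$. Nor does its sum $|C_j||S_0|$, so $C$ is balanced, contrary to (b). Thus $Y=M$, and the $pP$-invariant set $T_j=U_j+V_k$ does not depend on $k$. It follows that
\[
C_j+S=\bigcup_{k=0}^{p-1}\bigl(T_j+(j+k)g\bigr)=T_j+P.\qedhere
\]
\end{proof}

\subsection{Consequences for CIS circulants}

Call a nonzero $d\in\Z_n$ red if $d\in D$, and blue otherwise. The circulant $C_n(D)$ is a \emph{gcd-graph} if the colour of $d$ depends only on $\gcd(d,n)$. Equivalently, $D$ is invariant under multiplication by units.

\begin{lemma}\label{shift}
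Let $C_n(D)$ be CIS, and let $p$, $P$ and $g$ be as above.
\begin{itemize}
\item[\rm(a)] $C_n(D)$ is a gcd-graph.
\item[\rm(b)] If $p\nmid d$ and the colours of $d$ and $g$ differ, then all elements of $d+P$ are nonzero and have the colour of $d$.
\item[\rm(c)] The circulant induced on the subgroup $H=p\Z_n$ is CIS.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C$ be a maximal clique and $S$ a maximal stable set. For each $x$, the set $x-S$ is a maximal stable set, so it meets $C$ exactly once. Thus $C\oplus S=\Z_n$. In particular, $|C|=\omega$, $|S|=\alpha$ and $\alpha\omega=n$.

Conversely, a set $C'$ with $C'\oplus S=\Z_n$ for every maximal stable set $S$ is a clique. Indeed, distinct nonadjacent $c,c'\in C'$ would lie in some such $S$, and $c+c'=c'+c$ would be two representations of the same element.

By Lemma~\ref{factor}(a), multiplication by a unit therefore maps cliques to cliques. This proves (a).

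By Lemma~\ref{factor}(b), either all maximal cliques or all maximal stable sets are balanced. Statements (b) and (c) are invariant under complementation, so we may assume the latter. Let $C$ be a maximal clique and let $t_0,\dots,t_{p-1}\in P$. Lemma~\ref{factor}(c) gives $C_j+t_j+S=C_j+S$ for every maximal stable set $S$. These sets partition $\Z_n$, so
\begin{equation}\label{shifted}
\bigcup_j(C_j+t_j)\quad\text{is a clique of size }\omega.
\end{equation}

Let $d$ be red with $p\nmid d$. Choose $C\supseteq\{0,d\}$, and in \eqref{shifted} shift only the class containing $d$. This shows that every element of $d+P$ is nonzero and red. Since $0\in g+P$, the element $g$ is blue. This proves (b).

For (c), let $K$ be a maximal clique and $L$ a maximal stable set of the graph induced on $H$. Extend $K$ to a maximal clique $C$ of the whole graph, and take $t_j=-jg$ in \eqref{shifted}. The resulting clique lies in $H$ and contains $K$, so $|K|=\omega$. Also $L=S\cap H$ for some maximal stable set $S$, so $|L|=\alpha/p$. The differences $k-l$ with $k\in K$ and $l\in L$ are distinct, and there are $n/p=|H|$ of them. So one of them is zero.
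\end{proof}

\subsection{Proof of Theorem~\ref{main}}

For $x\in\Z_n$ and $q=p^j\in Q_n$, let $x_q=\lfloor x/p^{j-1}\rfloor\bmod p$. By the Chinese remainder theorem, these digits identify $\Z_n$, as a set, with $X=\prod_{p^j\in Q_n}\Z_p$. For $m\mid n$ we have
\begin{equation}\label{digits}
m\mid x-y\iff\delta(x,y)\cap Q_m=\emptyset.
\end{equation}
For $W\subseteq Q_n$, let $d_W$ be the largest divisor of $n$ that is divisible by no element of $W$. By \eqref{digits}, $\gcd(x-y,n)=d_{\delta(x,y)}$. Moreover, $d_W=d_{W'}$ exactly when $W$ and $W'$ have the same set of multiples in $Q_n$. Hence the gcd-graphs on $\Z_n$ are exactly the graphs $\Gamma(\chi)$ with $\chi$ satisfying \eqref{up}, and $\chi(W)$ is then the colour of $d_W$.

Let $\Sigma$ be an arithmetic scheme. By Lemma~\ref{arith} and Theorem~\ref{product}, $\Gamma(\chi_\Sigma)$ is a CIS gcd-graph. An element $d$ is red exactly when a red cell dominates $\{q\in Q_n:q\nmid d\}$. So the connection set is $D(\Sigma)$. It determines $\chi_\Sigma$, and hence $\Sigma$ by \eqref{read}. Maximal red and blue cliques are total, so $\omega=|X_R|$ and $\alpha=|X_B|$, as stated.

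Conversely, let $C_n(D)$ be CIS. By Lemma~\ref{shift}(a), it equals $\Gamma(\chi)$ for some $\chi$ satisfying \eqref{up}. By Theorem~\ref{product} and Lemma~\ref{arith}, it remains only to prove that $\chi$ is monotone.

Let $q=p^j\in W$ with $\chi(\{q\})\ne\chi(W)$, and put $W'=W\setminus\{q\}$. If $W$ contains a smaller power of $p$, then $\chi(W')=\chi(W)$ by \eqref{up}.

Otherwise, consider the subgroup $H=p^{j-1}\Z_n$. It induces a CIS circulant, by repeated use of Lemma~\ref{shift}(c). We have $d_W\in H\setminus pH$, and $d_{\{q\}}$ generates the Sylow $p$-subgroup $P'$ of $H$. These two elements have different colours. By Lemma~\ref{shift}(a) and (b), applied in $H$, every element of $d_W+P'$ has colour $\chi(W)$.

The divisor $d_{W'}$ lies in $H$ and differs from $d_W$ only in its exponent of $p$. By the Chinese remainder theorem, $d_W+P'$ contains an element whose gcd with $n$ is $d_{W'}$. Hence $\chi(W')=\chi(W)$.\qed

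\section{Applications}

\subsection{Paired circulants: proof of Theorem~\ref{paired}}

The graph $G$ is a gcd-graph $\Gamma(\chi)$. By \eqref{digits},
\begin{equation}\label{horn}
\chi(W)\text{ is red}\iff Q_{a_i}\cap W=\emptyset\text{ and }R_i\cap W\ne\emptyset\text{ for some }i.
\end{equation}
Equivalently, a nonempty set $W$ is blue exactly when $Q_n\setminus W$ is closed. Apply \eqref{horn} to sets of size one and two. It shows that the rules \eqref{read} make $R$ the set of red elements and give $N(r)=N_r$ for $r\in R$.

Closed sets are closed under intersection, so a union of blue sets is blue. A square is the union of two arcs with blue tails, and each of these is a blue set. Therefore
\begin{equation}\label{allblue}
\text{every square of a paired circulant is blue.}
\end{equation}

Suppose that $G$ is CIS, so that $\chi=\chi_\Sigma$ for a scheme $\Sigma$. If $r\notin\cl(N_r)$, then the blue set $Q_n\setminus\cl(N_r)$ is dominated by the red cell $\{r\}$, which is impossible. So (P1) holds. If (P2) fails for $r_1,r_2,r_3$, there are blue elements $s_1,s_2,s_3$ with $s_i\to r_j$ exactly when $i=j$. By \eqref{allblue}, this contradicts (S2).

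Conversely, assume (P1) and (P2). Take the orientation above and colour all squares blue. Rule (S1) is trivial, and so is (S2) when the $u_i$ are red. By (P2), the configuration in (S2) does not occur with blue $u_i$. We therefore have a scheme $\Sigma$. Its red cells are singletons, so $\chi_\Sigma(W)$ is red exactly when some $r\in W\cap R$ has $N_r\cap W=\emptyset$.

If $\chi(W)$ is red, then \eqref{horn} supplies such an $r$. If such an $r$ exists, then $Q_n\setminus W$ is not closed, by (P1), so $\chi(W)$ is red. Thus $\chi=\chi_\Sigma$, and $G$ is CIS by Theorem~\ref{product}.\qed

\subsection{Recognition: proof of Theorem~\ref{algorithm}}

Accept if $D=\emptyset$. A graph is CIS exactly when all its components are, and the components of a circulant are isomorphic. After dividing $n$ and $D$ by $\gcd(D\cup\{n\})$, we may therefore assume that $D$ generates $\Z_n$.

If the graph is CIS and $D$ contains an element of order $m$, then it contains all $\varphi(m)$ elements of that order, by Lemma~\ref{shift}(a). Every prime $p\mid n$ divides the order of some element of $D$, so in this case $p\le|D|+1$. Factor $n$ by trial division up to $|D|+1$, and reject if this fails. Count the elements of $D$ of each order that occurs, and reject unless the graph is a gcd-graph.

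We can now evaluate $\chi(W)$ by testing whether $d_W\in D$. Construct the only candidate scheme $\Sigma$ using \eqref{read}, and reject unless it satisfies (S1)--(S3). This takes polynomial time, because $|Q_n|\le\log_2n$ and each rule involves at most six elements.

By Theorem~\ref{main}, it remains to test whether $D=D(\Sigma)$. There are $O(\log^2n)$ cells, so the inclusion $D\subseteq D(\Sigma)$ can be checked directly. For the reverse inclusion it suffices to check divisors of $n$. The divisors in one term of \eqref{formula} are those whose exponent at each prime lies in a prescribed interval. Enumerate them, and reject as soon as one lies outside $D$. At most $|D|+1$ divisors are examined for each cell. Accept if all the tests succeed.\qed

\subsection{Isomorphism}

We use the following theorem, conjectured by Zibin and proved in \cite{MKP} and \cite{DM}.

\begin{quote}
If $C_n(D)\cong C_n(D')$, then for every $m\mid n$, multiplication by some unit of $\Z_n$ maps $\{d\in D:\gcd(d,n)=m\}$ onto $\{d\in D':\gcd(d,n)=m\}$.
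\end{quote}
It has the following known consequence (see also \cite{KK}):
\begin{equation}\label{rigid}
\text{if $C_n(D)$ is a gcd-graph and $C_n(D)\cong C_n(D')$, then $D=D'$.}
\end{equation}
Combining this with Lemma~\ref{shift}(a) and Theorem~\ref{main} gives the next result.

\begin{corollary}\label{iso}
The isomorphism classes of CIS circulants of order $n$ are in bijection with the arithmetic schemes on $Q_n$. In particular, their number depends only on the multiset of exponents in the prime factorization of $n$.
\end{corollary}

\subsection{Counterexamples: proof of Theorem~\ref{counter}}

In the lexicographic product $G_1[G_2]$, each vertex of $G_1$ is replaced by a copy of $G_2$. We have $\overline{G_1[G_2]}=\overline{G_1}[\overline{G_2}]$ and, as recalled in \cite{BGM},
\begin{equation}\label{lex}
C_m(D_1)[C_l(D_2)]\cong C_{ml}\bigl(\{d:d\bmod m\in D_1\}\cup mD_2\bigr).
\end{equation}
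Call a graph \emph{decomposable} if it is isomorphic to a lexicographic product of two circulants, each of order at least $2$. Suppose that a graph is obtained from a class of circulants by complements and lexicographic products. Then it is decomposable, or it is isomorphic to a member of the class or to the complement of a member.

\begin{lemma}\label{strong}
If the orientation of an arithmetic scheme $\Sigma$ on $Q_n$ is strongly connected, then $C_n(D(\Sigma))$ is not decomposable.
\end{lemma}

\begin{proof}
Suppose that it is decomposable. By \eqref{rigid} and \eqref{lex}, there is a divisor $m$ of $n$ with $1<m<n$ such that, for $m\nmid d$, the colour of $d$ depends only on $d\bmod m$. Let $u\in Q_m$ and $v\in Q_n\setminus Q_m$. By \eqref{digits}, the elements with digit vectors $\{u\}$ and $\{u,v\}$ have the same nonzero residue modulo $m$. Hence $\chi_\Sigma(\{u,v\})=\chi_\Sigma(\{u\})$. So no arc enters $Q_m$ from outside, contrary to strong connectivity.
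\end{proof}

Complementing a CIS circulant exchanges all the colours in its scheme and keeps the orientation. By \eqref{allblue} and \eqref{rigid}, a red square therefore prevents the graph from being isomorphic to a paired circulant. A blue square does the same for its complement.

\medskip\noindent
\emph{Proof of {\rm(a)}.} For $C(144;2,2;8,2;3,3)$ we have $R=\{4,16,9\}$ and
\[
N_4=\{2\},\qquad N_{16}=\{2,8\},\qquad N_9=\{3\}.
\]
The closures of these sets are $Q_4$, $Q_{16}$ and $Q_9$, and $N_4\subseteq N_{16}$. So the graph is CIS by Theorem~\ref{paired}.

Its orientation contains the spanning cycle $2\to4\to8\to16\to3\to9\to2$, so the graph is not decomposable. The square $\{2,4,3,9\}$ is blue, so its complement is not isomorphic to a paired circulant.

Finally, in a $2$-paired circulant each set $N(r)$ with $r\in R$ is one of $A_1$, $A_2$ and $A_1\cap A_2$, where $A_i=Q_{a_i}\setminus R$. The three sets above are distinct, and none is the intersection of the other two. By \eqref{rigid}, the graph is not isomorphic to a $2$-paired circulant.

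\medskip\noindent
\emph{Proof of {\rm(b)}.} Let $k\ge3$. Take red elements $u_1,\dots,u_k$ and blue elements $v_1,\dots,v_k$, with $u_i\to v_j$ exactly when $i=j$. This orientation is strongly connected. Its squares are the sets $\{u_i,v_i,u_j,v_j\}$ with $i\ne j$. Colour the square with $\{i,j\}=\{1,2\}$ red, and all the others blue.

No two squares share three vertices, so (S1) holds. Rule (S2) holds when its first triple is red, because there is only one red square. Its first triple cannot be blue, because each blue element has only one in-neighbour.

Now put
\[
(u_1,u_2,u_3)=(5,9,4),\qquad(v_1,v_2,v_3)=(2,7,3),
\]
and let the remaining $u_i$ and $v_i$ be distinct primes greater than $7$. These elements form $Q_n$ for $n=1260\prod_{i>3}u_iv_i$. The only proper divisibilities among them are $2\mid4$ and $3\mid9$. Both pairs are arcs with blue tails, and they lie only in blue squares. So (S3) holds.

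By Theorem~\ref{main}, the resulting circulant is CIS. It is not decomposable, by Lemma~\ref{strong}. Its scheme has squares of both colours, so neither it nor its complement is isomorphic to a paired circulant.\qed

\medskip
For $k=3$, the graph in (b) has $n=1260$, $\omega=30$ and $\alpha=42$. Its connection set is
\[
\{d:21\mid d,\ 5\nmid d\}\cup\{d:6\mid d,\ 9\nmid d\}\cup\{d:14\mid d,\ 4\nmid d\}\cup\{d:3\mid d,\ 5\nmid d,\ 9\nmid d\}.
\]

\end{document}
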